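\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calD{\mathcal{D}}
\DeclareMathOperator{\CFF}{CFF}
\DeclareMathOperator{\CFP}{CFP}
\DeclareMathOperator{\tr}{tr}

\title[Finite $\beta$-continued fractions]{Finite $\beta$-continued fractions over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\beta$-continued fractions, finiteness, periodicity, bounded partial quotients, real quadratic fields}
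\subjclass{11J70, 11A55, 11A63, 11R11}

\begin{document}

\begin{abstract}
We study the quadratic integers $\beta>1$ such that all elements of $\QQ(\beta)$ have a finite $\beta$-continued fraction. Four of them are known. Without using any conjecture, we show that there are no others, with the possible exception of three explicit numbers and of numbers of the form $(1+\sqrt{u^2\pm8})/2$. In particular the only quadratic Pisot numbers with this property are $(1+\sqrt5)/2$ and $1+\sqrt2$, which completes the answer to a question of Bernat. We also construct aperiodic expansions whenever the conjugate of $\beta$ is at most $-3\beta-6$.
\end{abstract}

\maketitle

\section{Introduction}

A real number is rational exactly when its regular continued fraction is finite. Rosen \cite{Rosen} asked for algorithms which recognize in the same way the elements of a given real number field, and he found one for $\QQ(\sqrt5)$. A second solution for this field is due to Bernat \cite{Bernat}. Given $\beta>1$ and a real number $\xi_0$, his algorithm reads
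\[
\begin{cases}
a_n=\lfloor \xi_n\rfloor_\beta,\\[2pt]
\xi_{n+1}=\dfrac{1}{\xi_n-a_n}\quad\text{if }\xi_n\neq a_n,
\end{cases}
\]
where $\lfloor\cdot\rfloor_\beta$ is the integral part with respect to the greedy expansion in base $\beta$. Bernat proved that it stops on all of $\QQ(\beta)$ when $\beta$ is the golden ratio, and asked whether other quadratic Pisot numbers share this \emph{Continued Fraction Finiteness} ($\CFF$) property.

Mas\'akov\'a, V\'avra and Veneziano \cite{MVV} raised the problem for all quadratic integers $\beta>1$. Write $\beta'$ for the conjugate of $\beta$. By bounding the heights of the complete quotients, they showed that for $|\beta'|\le\beta$ each element of $\QQ(\beta)$ has a finite or eventually periodic expansion (the $\CFP$ property), and that
\begin{equation}\label{eq:four}
\frac{1+\sqrt5}{2},\qquad 1+\sqrt2,\qquad \frac{1+\sqrt{13}}{2},\qquad \frac{1+\sqrt{17}}{2}
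\end{equation}
satisfy $\CFF$. Their proof that this list is complete for $|\beta'|\le\beta$, and even for Pisot numbers, is conditional. It assumes a conjecture of Mercat \cite{Mercat}, related to the work of Wilson \cite{Wilson} and McMullen \cite{McMullen}, which predicts that every real quadratic field contains a periodic continued fraction with partial quotients $1$ and $2$. For $\beta'>\beta$, they proved that both properties fail. The range $\beta'<-\beta$ was left open: $\CFF$ is disproved there for a large class of bases, but not for all of them, even under Mercat's conjecture, and the failure of $\CFP$ for some of these bases was observed only numerically.

\medskip

Here we treat the problem unconditionally. Our main result, Theorem \ref{teo:main}, states that a quadratic integer with the $\CFF$ property either belongs to the list \eqref{eq:four}, or is one of the three numbers
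\begin{equation}\label{eq:three}
\frac{\sqrt{17}-1}{2},\qquad \sqrt7-1,\qquad \sqrt{11}-1,
\end{equation}
or has the form $(1+\sqrt{u^2\pm8})/2$. This settles the problem for Pisot numbers, for square roots of integers, and for all quadratic integers whose trace is different from $-2$, $-1$ and $1$.

The proof has two parts. In the first one we construct periodic regular continued fractions, in a field of discriminant $\Delta$, whose partial quotients are at most about $\sqrt\Delta/2$. This is half the size of the largest partial quotient of the principal cycle, and it is just what is needed when $|\beta'|\le\beta$. The construction applies a method of Mercat to a suitable segment of that cycle. The second part concerns $\beta'<-\beta$. When $\beta'$ is close to $-\beta$, we find expansions with irrational partial quotients along which the discriminant never changes, so that the complete quotients range over a finite set. Otherwise, we confine the conjugates of the complete quotients to a region where the algorithm cannot stop. At the end of the paper we show that $\CFP$ fails as soon as $\beta'\le-3\beta-6$.

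\medskip

Our classification is not complete, and some questions remain. We have not been able to decide $\CFF$ for the numbers \eqref{eq:three}. For $\beta=(1+\sqrt{u^2\pm8})/2$ our construction produces one complete quotient which is slightly too large; Mercat's conjecture would exclude all the remaining bases of this form. Finally, the $\CFP$ property is still undecided for $-3\beta-6<\beta'<-\beta$, outside the cases covered by Theorem \ref{teo:aperiodic}.

\section{Notations and prerequisites}

Throughout the paper $K=\QQ(\sqrt\delta)$ is a real quadratic field, with $\delta>1$ squarefree. For $\xi\in K$ we denote by $\xi'$ the conjugate and by $N(\xi)=\xi\xi'$ the norm. We put
\[
A(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix},
\]
and we call \emph{continuant} of the word $(c_1,\dots,c_n)$ the upper left entry of $A(c_1)\cdots A(c_n)$. It does not change if a final pair $(c,1)$ is replaced by the single letter $c+1$.

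We shall use some classical facts on regular continued fractions, for which we refer to \cite{Perron}. For a non-square discriminant $\Delta>0$, let
\[
\calD_\Delta=\left\{\frac{P+\sqrt\Delta}{2Q}\ \middle|\ P,Q\in\ZZ,\ Q\neq0,\ P^2\equiv\Delta \bmod 4Q\right\}.
\]
This set is stable under conjugation, inversion and translation by integers. If $\xi=(P+\sqrt\Delta)/(2Q)$, then $\xi-\xi'=\sqrt\Delta/Q$.

Let $\omega\in\calD_\Delta$ satisfy $\omega>1$ and $\omega'<0$. Denote by $[a_0,a_1,\dots]$ its regular continued fraction, by $\omega_i=(P_i+\sqrt\Delta)/(2Q_i)$ the complete quotients and by $p_i/q_i$ the convergents. For $i\ge1$ the number $\omega_i$ is reduced, that is $\omega_i>1$ and $-1<\omega_i'<0$, and
\begin{equation}\label{eq:PQ}
0<P_i<\sqrt\Delta,\qquad Q_i>0,\qquad a_i=\frac{P_i+P_{i+1}}{2Q_i}.
\end{equation}
Moreover, for $n\ge0$,
\begin{equation}\label{eq:norm}
Q_0\,N(p_n-q_n\omega)=\pm Q_{n+1}.
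\end{equation}
By a theorem of Galois, a reduced number $\xi$ has a purely periodic expansion, and the expansion of $-1/\xi'$ is obtained by reversing the period.

For small fields we rely on the following computation.

\begin{theorem}[{\cite[\S1]{Mercat}}]\label{teo:mercat}
If $\delta<127$, then $K$ contains a periodic regular continued fraction whose partial quotients belong to $\{1,2\}$.
\end{theorem}

\section{$\beta$-continued fractions}

\subsection{$\beta$-integers and the algorithm}
Let $\beta>1$ be a quadratic integer and $K=\QQ(\beta)$. We fix the notation
\[
b=\lfloor\beta\rfloor,\qquad \theta=\beta-b,\qquad k=-(\beta+\beta'),\qquad \Delta=(\beta-\beta')^2 .
\]
Thus $\Delta$ is the discriminant of $\ZZ[\beta]$, and $\beta=(\sqrt\Delta-k)/2$ if $\beta'<\beta$.

Every $\xi\ge0$ has a greedy expansion $\xi=\sum_{i\le n}x_i\beta^i$, with $x_i\in\{0,\dots,b\}$ and $\sum_{i\le j}x_i\beta^i<\beta^{j+1}$ for all $j$. We put $\lfloor\xi\rfloor_\beta=\sum_{i=0}^nx_i\beta^i$. The values of this function are the non-negative \emph{$\beta$-integers}. The \emph{degree} of a positive $\beta$-integer is the largest $i$ such that $x_i\ne0$. We have $0\le\xi-\lfloor\xi\rfloor_\beta<1$, and
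\begin{equation}\label{eq:floor}
\lfloor\xi\rfloor_\beta=j\beta+\lfloor\xi-j\beta\rfloor\quad\text{with }j=\lfloor\xi/\beta\rfloor,\qquad\text{if }0\le\xi<\beta^2.
\end{equation}

The \emph{$\beta$-continued fraction} $[a_0,a_1,\dots]$ of $\xi=\xi_0$ is the output of the algorithm in the introduction. We shall only need to expand numbers $\xi>1$, so that all partial quotients are positive $\beta$-integers.

\begin{definition}
We say that $\beta$ satisfies $\CFF$ (resp.\ $\CFP$) if the $\beta$-continued fraction of every element of $K$ is finite (resp.\ finite or eventually periodic).
\end{definition}

The following unconditional results are proved in \cite{MVV}.

\begin{theorem}\label{teo:MVV}\
\begin{itemize}
\item[a)] The numbers \eqref{eq:four} satisfy $\CFF$.
\item[b)] No other quadratic integer with $1<\beta<3$ and $|\beta'|\le\beta$ satisfies $\CFF$.
\item[c)] If $\beta'>\beta$, then $\beta$ does not satisfy $\CFP$.
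\end{itemize}
\end{theorem}

\subsection{First obstructions to finiteness}
The link with regular continued fractions, already used in \cite{MVV}, is the following.

\begin{lemma}\label{lem:regular}
If $K$ contains a purely periodic regular continued fraction whose complete quotients are all smaller than $\beta$, then $\beta$ does not satisfy $\CFF$. This is the case if $\delta<127$ and $\beta>1+\sqrt3$.
\end{lemma}

\begin{proof}
By \eqref{eq:floor}, the two algorithms agree on $(1,\beta)$. The last claim follows from Theorem \ref{teo:mercat}, because the largest infinite continued fraction with partial quotients in $\{1,2\}$ is $[\overline{2,1}]=1+\sqrt3$.
\end{proof}

The first assertion of the next proposition is the analogue of the class group obstruction for $\mathfrak P$-adic continued fractions in \cite[Proposition 7.1]{CMT}, and it has the same proof.

\begin{proposition}\label{prop:PID}
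If $\beta$ satisfies $\CFF$, then $\ZZ[\beta]$ is the ring of integers of $K$ and has class number one. Moreover, $\beta'<0$.
\end{proposition}

\begin{proof}
Let $R=\ZZ[\beta]$, and let $x>y>0$ be a $\ZZ$-basis of a non-zero ideal of $R$. The expansion of $x/y$ is finite, so $x/y=p/q$, where $p,q$ form the first column of a matrix in $\mathrm{GL}_2(R)$. Then $xR+yR=(y/q)R$. Hence $R$ is a principal ideal domain, and in particular it is integrally closed.

If $\beta'>0$, every positive $\beta$-integer has a positive conjugate. Take $\xi_0\in K$ with $\xi_0>1$ and $\xi_0'<0$. By induction $\xi_n'-a_n'<0$ for all $n$, so the expansion of $\xi_0$ is infinite.
\end{proof}

\section{Periodic continued fractions with small partial quotients}

In this section $\Delta$ is the discriminant of $K$, and all continued fractions are regular.

\subsection{The main tool}
The next lemma is a variant of the construction by which Mercat \cite{Mercat} relates periodic continued fractions to Zaremba's conjecture. It rests on the folding identity of \cite{vdPS}.

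For an integer $s\ge1$, a \emph{fold of order $s$} replaces two adjacent letters $(c,\tilde c)$ of a word by
\[
(c+1,\ \tilde c-1)\quad\text{if }s=1,\qquad\qquad (c,\ s-1,\ 1,\ \tilde c-1)\quad\text{if }s\ge2 .
\]
A \emph{reversed fold} is the mirror image of this operation.

\begin{lemma}\label{lem:fold}
Let $(c_1,\dots,c_n)$ be a word of positive integers with continuant $q$. Assume that $c_1,c_n\ge2$, and that $c_1\ge3$ if $n=1$. Let $s,t\ge1$. In the cyclic word
\[
(c_1,\dots,c_n,c_n,\dots,c_1),
\]
perform a fold of order $s$ in the middle, and a fold or a reversed fold of order $t$ between the last letter and the first one. The two resulting words are periods of continued fractions which lie, in some order, in the two fields
\[
\QQ\Big(\sqrt{st\,(stq^2\pm4)}\Big).
\]
\end{lemma}

\begin{proof}
Put
\[
E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad M=A(c_1)\cdots A(c_n).
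\]
A direct calculation gives
\[
(sE+J)A(\tilde c)=A(s-1)A(1)A(\tilde c-1),\qquad A(c)A(0)A(1)=A(c+1).
\]
Therefore a fold inserts the factor $sE+J$ in the matrix product attached to a word. By transposition, a reversed fold inserts $sE-J$. The letters of the two new words are positive, and their matrices are conjugate to
\[
W_\pm=M(sE+J)M^{T}(tE\pm J).
\]
Now $MEM^T$ is symmetric with upper left entry $q^2$, and $MJM^T=(\det M)J$. Hence $\det W_\pm=1$ and $\tr W_\pm=stq^2\mp2\det M$. The two values of $(\tr W_\pm)^2-4$ are thus $stq^2(stq^2+4)$ and $stq^2(stq^2-4)$. Since a purely periodic continued fraction is an irrational fixed point of the matrix of its period, the claim follows.
\end{proof}

\subsection{Even discriminants}

\begin{proposition}\label{prop:even}
Assume that $\Delta=4\delta$, that $\delta\ge127$ and that $K$ has class number one. Then $K$ contains a purely periodic continued fraction whose complete quotients are smaller than $\sqrt\delta$.
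\end{proposition}

\begin{proof}
Put $\omega=\sqrt\delta/2$ if $\delta$ is even, and $\omega=(1+\sqrt\delta)/2$ if $\delta$ is odd. Then $\omega\in\calD_\Delta$ and $Q_0=2$. The fractional ideal $\ZZ+\ZZ\omega$ is principal, so $\omega$ is $\mathrm{GL}_2(\ZZ)$-equivalent to $\sqrt\delta$. By Serret's theorem, $Q_i=1$ for some $i$. Let $n+1$ be the least such index.

If $Q_i=2$, the congruence $P_i^2\equiv\Delta\bmod8$ determines $P_i$ modulo $4$. Then $\omega_i-\omega\in\ZZ$ and $\omega_{i+1}=\omega_1$. This cannot happen for $1\le i\le n$, since the value $Q=1$ would never be reached. Hence $Q_i\ge3$ for $1\le i\le n$, and \eqref{eq:PQ} gives $a_i<\frac23\sqrt\delta$. The same bound holds for $a_0$, and $a_0\ge5$.

If $\delta$ is even, \eqref{eq:norm} reads $8p_n^2\mp4=2\delta q_n^2$. In this case we take the word $(a_0,\dots,a_n)$, whose continuant is $p_n$, and $(s,t)=(2,4)$.

If $\delta$ is odd, \eqref{eq:norm} reads $(2p_n-q_n)^2\mp2=\delta q_n^2$. In this case we take the word $(2,a_0-1,a_1,\dots,a_n)$, whose continuant is $2(p_n-q_n)+q_n=2p_n-q_n$, and $(s,t)=(2,1)$.

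If the last letter of the word is $1$, we merge it with the previous one. In both cases Lemma \ref{lem:fold} then gives a periodic continued fraction in $K$ with partial quotients smaller than $\frac23\sqrt\delta+1$. Its complete quotients are smaller than $\frac23\sqrt\delta+2<\sqrt\delta$.
\end{proof}

\subsection{Odd discriminants}

\begin{proposition}\label{prop:odd}
Assume that $\Delta\ge127$ is odd. Let $u$ be the odd integer nearest to $\sqrt\Delta$, and write $|\Delta-u^2|=4e$. Then $K$ contains a purely periodic continued fraction whose complete quotients are smaller than
\begin{itemize}
\item[a)] $(u-1)/2$, if $e=1$;
\item[b)] $(3+\sqrt\Delta)/2$, if $e=2$;
\item[c)] $(1+\sqrt\Delta)/2$, if $e\ge3$.
\end{itemize}
\end{proposition}

\begin{proof}
We always use Lemma \ref{lem:fold} with $s=t=1$.

Assume $e=1$, so that $\Delta=u^2\pm4$ and $u\ge13$. If $u=4j+1$ we take the word $(4,j)$, and if $u=4j+3$ the word $(3,1,j)$. Its continuant is $u$. The complete quotients that we obtain are smaller than $\max\{6,j+2\}\le(u-1)/2$, which proves a).

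Assume now $e\ge2$. Let $v$ be the largest odd integer smaller than $\sqrt\Delta$, and put
\[
m=\frac{v-1}2\ge5,\qquad \omega=\frac{1+\sqrt\Delta}2,\qquad \rho=\omega-a_0=\frac{\sqrt\Delta-v}{2}.
\]
Then $a_0=m+1$. The number $(v+\sqrt\Delta)/2$ is the only reduced element of $\calD_\Delta$ with $Q=1$, and it differs from $\omega$ by an integer. So there is a least $n\ge0$ with $Q_{n+1}=1$, and $P_1=P_{n+1}=v$. For $1\le i\le n$ we have $Q_i\ge2$ and $P_i,P_{i+1}\le v$, whence $a_i\le m$ by \eqref{eq:PQ}. The word
\[
(2,m,a_1,\dots,a_n)
\]
has continuant $q=2p_n-q_n$, and \eqref{eq:norm} gives $q^2\mp4=\Delta q_n^2$. If its last letter is $1$, we merge it with the previous one. Let $c$ be the last letter after this operation. We claim that
\begin{equation}\label{eq:last}
c=\left\lfloor\frac{u+\sqrt\Delta}{2e}\right\rfloor .
\end{equation}

Since $\omega_1=1/\rho$, we have $\Delta=v^2+4Q_1$. If $n=0$, then $\Delta=v^2+4$. If $n=1$ and $a_1=1$, then $Q_1=v$ by \eqref{eq:PQ}, and $\Delta=(v+2)^2-4$. Both cases contradict $e\ge2$. Next, we have
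\[
\frac1\rho=-\frac1{\omega_{n+1}'}=a_n-\omega_n',
\]
so that $a_n=\lfloor1/\rho\rfloor$. If $\rho<1/2$, this is $c$. If $\rho>1/2$, then $a_n=1$ and $n\ge2$. In this case
\[
\frac1{1-\rho}=1-\frac1{\omega_n'}=1+a_{n-1}-\omega_{n-1}',
\]
and $c=a_{n-1}+1=\lfloor1/(1-\rho)\rfloor$. As $\min\{\rho,1-\rho\}=|\sqrt\Delta-u|/2$, we obtain \eqref{eq:last}.

Lemma \ref{lem:fold} gives a periodic continued fraction in $K$. Its period consists of the pair $(c+1,c-1)$, in this order, and of letters not exceeding $m$.

If $e\ge3$, then $u<\sqrt\Delta+1$ and $\sqrt\Delta>10$ give
\[
c<\frac{2\sqrt\Delta+1}{6}<\frac{\sqrt\Delta-3}{2}<m .
\]
All partial quotients are then at most $m$, and all complete quotients are smaller than $m+1<\omega$. This proves c).

If $e=2$, then $|\sqrt\Delta-u|<1/2$ and $c=(u-1)/2\ge m$. All complete quotients are smaller than
\[
c+1+\frac1{c-1}\le c+\frac54<\frac{3+\sqrt\Delta}{2},
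\]
which proves b).
\end{proof}

\begin{example}
For $\Delta=133$ we have $\omega=[6,\overline{3,1,3,11}]$. The word $(2,5,3,1,3)$ has continuant $173$, and $173^2-4=133\cdot15^2$. We obtain
\[
[\overline{5,3,1,4,2,1,3,5,1,3}]\in\QQ(\sqrt{133}),
\]
where the matrix of the period has trace $173^2-2$.
\end{example}

\section{The $\CFF$ property when $\beta'<-\beta$}

In this section $k\ge1$, and we put $\gamma=-\beta'=\beta+k$. For $\xi\in K$ we write $y_n=\xi_n'$. The algorithm stops at step $n$ exactly when $y_n=a_n'$, and otherwise
\begin{equation}\label{eq:conj}
y_{n+1}=\frac1{y_n-a_n'}.
\end{equation}

\subsection{Expansions with constant discriminant}
Subtracting an irrational partial quotient usually changes the discriminant. There is one exception: if $\xi-\xi'=\sqrt\Delta/Q$ and $jQ=2$, then subtracting $j\beta$ only reverses the sign of $\xi-\xi'$. For small $k$, this is the only case that we meet.

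\begin{proposition}\label{prop:disc}
Let $k\in\{1,2,3\}$ and $\Delta\ge127$. If $k=1$, assume that $\Delta-4$ is not a square. Then every reduced $\xi\in\calD_\Delta$ has an infinite, eventually periodic $\beta$-continued fraction.
\end{proposition}

\begin{proof}
Notice that $\beta>4$. We show by induction that $\xi_n$ belongs to
\[
\mathcal S=\left\{x\in\calD_\Delta\ \middle|\ x>1,\ -\tfrac54<x'<\tfrac15\right\}.
\]
This set is finite, because its elements satisfy $0<Q<\frac54\sqrt\Delta$ and $P$ is bounded for each $Q$. So the induction will prove the proposition.

Assume that $\xi_i=(P_i+\sqrt\Delta)/(2Q_i)\in\mathcal S$ for $i\le n$. We have $\xi_n=\sqrt\Delta/Q_n+y_n$, and therefore
\begin{align*}
\xi_n&<\tfrac13\sqrt\Delta+\tfrac15<\tfrac12(\sqrt\Delta-3)\le\beta &&\text{if }Q_n\ge3,\\
\xi_n&=\beta+\tfrac k2+y_n<2\beta&&\text{if }Q_n=2,\\
\xi_n&=2\beta+k+y_n<3\beta&&\text{if }Q_n=1.
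\end{align*}
By \eqref{eq:floor}, $a_n\in j\beta+\ZZ$ with $j=\lfloor\xi_n/\beta\rfloor$. We claim that
\begin{equation}\label{eq:jQ}
j=0\qquad\text{or}\qquad jQ_n=2,
\end{equation}
and we include this claim in the induction.

Let us first deduce from \eqref{eq:jQ} that $\xi_{n+1}\in\mathcal S$. Put $z=\xi_n-a_n$. If $j=0$, then $z\in\calD_\Delta$ and $z'<-\frac45$, so $-\frac54<y_{n+1}<0$. If $jQ_n=2$, then
\[
\xi_n-j\beta=\frac{P_n+2k-\sqrt\Delta}{2Q_n}.
\]
Since $P_n\equiv\Delta\equiv k\bmod2$, we have $(P_n+2k)^2\equiv P_n^2\bmod8$, and again $z\in\calD_\Delta$. Moreover $z'=z+\sqrt\Delta/Q_n>5$, so $0<y_{n+1}<\frac15$. In both cases $z$ is irrational, and $\xi_{n+1}=1/z\in\mathcal S$.

It remains to prove \eqref{eq:jQ}. It can fail only if $Q_n=1$ and $y_n<-k$, which forces $k=1$ and $n\ge1$. By the previous paragraph and \eqref{eq:conj}, the inequality $y_n<-1$ requires $a_{n-1}=1$ and $y_{n-1}>0$. Hence $n\ge2$ and $a_{n-2}$ is irrational. Put
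\[
w=1-(\xi_{n-2}-a_{n-2})=1-\frac1{\xi_{n-1}}=\frac1{\xi_n+1}.
\]
As $\xi_n>\sqrt\Delta-\frac54>10$, we have $0<w<\frac1{10}$. If $Q_{n-2}=2$, then $1-w\le\xi_{n-2}-\beta<\frac7{10}$, which is impossible. So $Q_{n-2}=1$, and $w$ is an algebraic integer with $w-w'=\sqrt\Delta$. Its inverse $\xi_n+1$ is an algebraic integer too, and $w'<0$. Hence $N(w)=-1$ and $\Delta=(w+w')^2+4$, against our assumption.
\end{proof}

\subsection{An interval for the conjugates}
We first bound the conjugates of the $\beta$-integers. Define
\[
\mu_0=1,\qquad \mu_{n+1}=\begin{cases}\gamma\mu_n-b&\text{if $n$ is even},\\ \gamma\mu_n&\text{if $n$ is odd}.\end{cases}
\]
Since $\gamma-b=k+\theta>1$, this sequence is increasing, and $\mu_1=k+\theta$.

\begin{lemma}\label{lem:digits}
If $a$ is a positive $\beta$-integer of degree $n$, then $(-1)^na'\ge\mu_n$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. For $n\ge1$, write $a=x_0+\beta\tilde a$, where $\tilde a$ is a $\beta$-integer of degree $n-1$ and $0\le x_0\le b$. Then $a'=x_0-\gamma\tilde a'$, and we conclude by induction.
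\end{proof}

The idea of confining the conjugates $y_n$ to an interval comes from \cite{MVV}, and part a) of the next statement is essentially the known case. Parts b) and c) also use restrictions on consecutive partial quotients.

\begin{proposition}\label{prop:interval}
Let $I=[-2,\frac12]$, and let $\xi\in K$ satisfy $\xi>1$ and $\xi'\in I$. The $\beta$-continued fraction of $\xi$ is infinite in each of the following cases:
\begin{itemize}
\item[a)] $k\ge4$, and then $y_n\in I$ for every $n$;
\item[b)] $k=3$ and $\Delta\ne(2b+5)^2-4$;
\item[c)] $\beta=\sqrt6-1$ or $\beta=(\sqrt{13}-1)/2$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:conj}, the algorithm continues with $y_{n+1}\in I$ whenever
\begin{equation}\label{eq:safe}
y_n-a_n'\le-\tfrac12\qquad\text{or}\qquad y_n-a_n'\ge2.
\end{equation}
Call a positive $\beta$-integer $a$ \emph{good} if $a'\ge1$ or $a'\le-4$. If $y_n\in I$ and $a_n$ is good, then \eqref{eq:safe} holds. For $k\ge4$ all positive $\beta$-integers are good by Lemma \ref{lem:digits}, which proves a). In the other cases it suffices to assume that $y_0\in I$ and that $a_0$ is not good, and to show that the conjugates return to $I$ without the algorithm stopping.

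b) We have $\mu_1=3+\theta$ and $\mu_3>\mu_2>12$. A $\beta$-integer $x_1\beta+x_0$ has conjugate $x_0-x_1\gamma$, which is smaller than $-6$ if $x_1\ge2$. Hence the only positive $\beta$-integers that can satisfy $-5<a'<0$ are $\beta+b$ and $\beta+b-1$, with conjugates $-3-\theta$ and $-4-\theta$. Therefore $a_0=\beta+b$, and $0<y_1\le1/(1+\theta)$. Moreover $\xi_0<2\beta$ by \eqref{eq:floor}, so $\xi_1>1/\theta$.

If $a_1\ne1$, then $a_1'\ge2$ or $a_1'<-3$, and \eqref{eq:safe} holds for $n=1$. If $a_1=1$, then $\theta>\frac12$ and
\[
-3<-1-\frac1\theta\le y_2<-1,\qquad \xi_2<\frac{\theta}{1-\theta}.
\]
So \eqref{eq:safe} holds for $n=2$ if $a_2'\ge1$ or $a_2'\le-5$. Two values of $a_2$ remain.

If $a_2=\beta+b-1$, then $1+\theta\le a_2<\theta/(1-\theta)$. This gives $1/\theta<1+\theta$, and so
\[
y_2-a_2'\ge3+\theta-\frac1\theta>2 .
\]
If $a_2=\beta+b$, then $(1-\theta)(\beta+b+1)<1$, and so
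\[
0<N(b+1-\beta)=(1-\theta)(\beta+b+4)<\frac{\beta+b+4}{\beta+b+1}<2 .
\]
Thus $b+1-\beta$ has norm $1$. Its trace is $2b+5$, whence $\Delta=(2b+5)^2-4$, which we have excluded.

c) For both bases $\beta+1>\beta^2$, so $\beta$ is the only $\beta$-integer of degree one. Since $\mu_3>5$, we must have $a_0=\beta$. Then
\[
0<y_1\le\frac1{\gamma-2},\qquad \xi_1>\frac1{\beta^2-\beta}.
\]
For $\beta=\sqrt6-1$ this gives $y_1<1$ and $\xi_1>1.53>\beta$. So $a_1$ has positive degree, and $a_1'<-3$ or $a_1'\ge\mu_2>8$. For $\beta=(\sqrt{13}-1)/2$ it gives $y_1<4$ and $\xi_1>2.53>\beta^3$. So $a_1$ has degree at least three, and $a_1'<-5$ or $a_1'\ge\mu_4>13$. In all cases \eqref{eq:safe} holds for $n=1$.
\end{proof}

\subsection{Some explicit expansions}

\begin{proposition}\label{prop:table}
The numbers $\beta=(\sqrt\Delta-1)/2$ with $\Delta\in\{21,29,33,37,41\}$ do not satisfy $\CFF$.
\end{proposition}

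\begin{proof}
Put $r=\sqrt\Delta$. The following table gives a purely periodic expansion for each base. It lists all the complete quotients, so that every step can be checked directly.
\begin{center}
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|l|l}
$\Delta$&period&complete quotients\\ \hline
$21$&$\beta^3+\beta^2,1,1,1,\beta,\beta^2,\beta+1,\beta+1$&
$5+r,\frac{5+r}6,\frac{3+3r}{10},\frac{7+3r}{14},\frac{7+3r}{10},\frac{6+r}3,\frac{21+5r}{14},\frac{7+r}4$\\
$29$&$\beta^2,\beta,\beta,\beta+1,\beta,1,\beta^2+2\beta$&
$\frac{5+r}2,\frac{5+r}4,\frac{7+r}5,\frac{19+3r}{10},\frac{7+r}4,\frac{9+r}{13},4+r$\\
$33$&$2\beta,1,1,1,2$&
$\frac{5+r}2,\frac{7+r}8,\frac{1+r}4,\frac{3+r}6,\frac{3+r}4$\\
$37$&$2\beta,2$&
$\frac{5+r}2,\frac{7+r}6$\\
$41$&$2\beta,\beta,1,1,1$&
$\frac{5+r}2,\frac{7+r}4,\frac{9+r}{10},\frac{1+r}4,\frac{3+r}8$
\end{tabular}
\end{center}
\end{proof}

\section{Quadratic integers with the $\CFF$ property}

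We can now combine the results of the previous sections.

\begin{theorem}\label{teo:main}
Let $\beta>1$ be a quadratic integer satisfying $\CFF$. Then one of the following holds:
\begin{itemize}
\item[a)] $\beta$ is one of the four numbers \eqref{eq:four};
\item[b)] $\beta$ is one of the three numbers \eqref{eq:three};
\item[c)] $\beta=(1+\sqrt\Delta)/2$, where $\Delta=u^2\pm8>127$, for an odd integer $u$, is the discriminant of a field of class number one.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:PID}, the field $K$ has discriminant $\Delta$ and class number one, and $\beta=(\sqrt\Delta-k)/2$. By Proposition \ref{prop:interval} a), we have $k\le3$.

Suppose first that $\delta\ge127$. If $k\ge1$, Proposition \ref{prop:disc} forces $k=1$ and $\Delta=u^2+4$. Then $\beta>(u-1)/2$, which contradicts Proposition \ref{prop:odd} a) and Lemma \ref{lem:regular}. Hence $k\le0$. If $k$ is even, then $\beta\ge\sqrt\delta$, which contradicts Proposition \ref{prop:even} and Lemma \ref{lem:regular}. If $k$ is odd, then $\beta\ge(1+\sqrt\Delta)/2$. Proposition \ref{prop:odd} and Lemma \ref{lem:regular} leave only $k=-1$ and $e=2$, which is case c).

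Suppose now that $\delta<127$. By Lemma \ref{lem:regular} we have $\beta\le1+\sqrt3$. There are four possibilities.
\begin{itemize}
\item If $k\le0$, then $|\beta'|\le\beta$, and Theorem \ref{teo:MVV} b) gives case a).
\item If $k=1$, then $\Delta\in\{13,17,21,29,33,37,41\}$. Propositions \ref{prop:interval} c) and \ref{prop:table} leave only $\Delta=17$.
\item If $k=2$, then $\beta=\sqrt\delta-1$ with $\delta\in\{6,7,10,11\}$. The value $6$ is excluded by Proposition \ref{prop:interval} c), and $\QQ(\sqrt{10})$ has class number two.
\item If $k=3$, Proposition \ref{prop:interval} b) gives $\Delta=45$ or $\Delta=77$, because $b\le2$. The first value is not the discriminant of a field, and the second one gives $\beta>1+\sqrt3$.
\end{itemize}
Thus $k\ge1$ leads to case b), and the proof is complete.
\end{proof}

\begin{corollary}\label{cor:pisot}\
\begin{itemize}
\item[a)] The quadratic Pisot numbers satisfying $\CFF$ are exactly $(1+\sqrt5)/2$ and $1+\sqrt2$.
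\item[b)] The only quadratic integer satisfying $\CFF$ whose trace is not $-2$, $-1$ or $1$ is $1+\sqrt2$. In particular, no irrational square root of a positive integer satisfies $\CFF$.
\end{itemize}
\end{corollary}

\begin{proof}
Apart from $(1+\sqrt5)/2$ and $1+\sqrt2$, all numbers in Theorem \ref{teo:main} have $|\beta'|>1$. Apart from $1+\sqrt2$, they all have trace $-2$, $-1$ or $1$. The converse statements follow from Theorem \ref{teo:MVV} a).
\end{proof}

\begin{remark}
Proposition \ref{prop:odd} c) does not extend to all discriminants with $e=2$. Indeed $17=5^2-8$, and $(1+\sqrt{17})/2$ does satisfy $\CFF$.
\end{remark}

\section{The $\CFP$ property and aperiodic expansions}

In \cite{MVV} and \cite{CMT}, the product formula gives periodicity when the conjugates of the partial quotients are small. We close the paper with a result in the opposite direction, where large conjugates prevent periodicity. We keep the notation $y_n=\xi_n'$.

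\begin{theorem}\label{teo:aperiodic}
Assume that $k\ge2b+6$, which is the case if $\beta'\le-3\beta-6$. Then the $\beta$-continued fraction of every $\xi\in K$ with $\xi>\beta$ and $-2\le\xi'\le\frac12$ is infinite and not eventually periodic.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:interval} a), the expansion is infinite and $-2\le y_n\le\frac12$ for all $n$. Moreover, every $\beta$-integer $a$ of positive degree satisfies
\begin{equation}\label{eq:large}
|a'|\ge a+6 .
\end{equation}
Indeed, write $a=x_0+\beta\tilde a$. By induction on the degree we have $|\tilde a'|\ge\tilde a\ge1$, and then $|a'|-a\ge k\tilde a-2b\ge6$.

Suppose that $\xi_{r+\ell}=\xi_r$ for some $r\ge0$ and $\ell\ge1$. The product $\xi_{r+1}\cdots\xi_{r+\ell}$ is an eigenvalue of $A(a_r)\cdots A(a_{r+\ell-1})\in\mathrm{GL}_2(\ZZ[\beta])$, so it is a unit of $K$. Put $z_n=\xi_n-a_n=1/\xi_{n+1}$. From
\[
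|z_n-z_n'|=\frac{\xi_{n+1}-y_{n+1}}{|N(\xi_{n+1})|}
\]
we deduce
\begin{equation}\label{eq:product}
\prod_{n=r}^{r+\ell-1}|z_n-z_n'|=\prod_{n=r}^{r+\ell-1}(\xi_n-y_n)>0 .
\end{equation}
If $a_n$ has degree zero, then $|z_n-z_n'|=\xi_n-y_n$. Otherwise \eqref{eq:large} gives
\[
|z_n-z_n'|>|a_n'|-3\ge a_n+3>\xi_n-y_n .
\]
By \eqref{eq:product}, all partial quotients in the period have degree zero.

Since $\xi>\beta$, there is a last index $m$ such that $a_m$ has positive degree. Then $[a_{m+1},a_{m+2},\dots]$ is the regular continued fraction of $\xi_{m+1}$, and its partial quotients are at most $b$. Put $\eta_n=-1/y_n$. By the theorem of Galois, for large $n$ the regular partial quotients of $\eta_n$ are at most $b$ as well.

On the other hand, $\eta_{n+1}=a_n+1/\eta_n$ for $n>m$, and
\[
w:=|\eta_{m+1}|=|a_m'-y_m|>b+4 .
\]
If $\eta_{m+1}=w$, then $\eta_n=[a_{n-1},\dots,a_{m+1},w]$. If $\eta_{m+1}=-w$, then
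\[
\eta_n=
\begin{cases}
[a_{n-1},\dots,a_{m+2},\,a_{m+1}-1,\,1,\,w-1]&\text{if }a_{m+1}\ge2,\\
[a_{n-1},\dots,a_{m+3},\,a_{m+2}+1,\,w-1]&\text{if }a_{m+1}=1.
\end{cases}
\]
In each case $\eta_n$ has a regular partial quotient at least $\lfloor w\rfloor-1>b$, which is a contradiction.
\end{proof}

\begin{corollary}
If a quadratic integer $\beta>1$ satisfies $\CFP$, then $-3\beta-6<\beta'<\beta$. In particular, every bounded interval contains only finitely many such numbers.
\end{corollary}

\begin{proof}
The inequalities follow from Theorems \ref{teo:aperiodic} and \ref{teo:MVV} c). They bound the trace and the norm of $\beta$ in terms of $\beta$.
\end{proof}

\end{document}
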